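\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\scrD}{\mathcal{D}}
\newcommand{\scrE}{\mathcal{E}}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\scrG}{\mathcal{G}}
\newcommand{\scrM}{\mathcal{M}}
\newcommand{\scrN}{\mathcal{N}}
\newcommand{\scrP}{\mathcal{P}}
\newcommand{\scrR}{\mathcal{R}}
\newcommand{\scrU}{\mathcal{U}}
\newcommand{\scrX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[An MMS Analog of the Frankl-Wilson Theorem]{A Manickam-Mikl\'os-Singhi Analog of the Frankl-Wilson Theorem for Vector Spaces}
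\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05D05, 05E30, 05B25}

\begin{abstract}
Assign real weights with nonnegative sum to the $t$-dimensional subspaces of $\bbF_q^n$, and give each $k$-dimensional subspace the total weight of the $t$-dimensional subspaces in it. Huang and Sudakov proved that at least $\gauss{n-t}{k-t}$ of the $k$-dimensional subspaces are nonnegative if $n > Ct(k-t)$ for a large constant $C$.

We prove this bound for all $t$ and all $n \geq 2k$, with at most finitely many exceptional quadruples $(q,n,k,t)$. This is the range of the Erd\H{o}s-Ko-Rado theorem for $t$-intersecting families of subspaces, and it cannot be enlarged. We also show that if the number of nonnegative subspaces is within a factor $1+c$ of the bound, where $c>0$ is absolute, then all $k$-dimensional subspaces on some $t$-dimensional subspace are nonnegative, or $n=2k$ and the dual statement holds. By duality this determines the minimum for $n<2k$ as well, and it describes the smallest families of subspaces which meet every fractional $q$-Steiner system.

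\bigskip\noindent\textbf{Keywords:} MMS conjecture; distribution invariant; Grassmann scheme; EKR theorem; $q$-Steiner system
\end{abstract}

\maketitle

\section{Introduction}

The distribution invariants of an association scheme go back to Bier \cite{Bier1984}, and to Bier and Delsarte \cite{BD}, who related them to designs. They measure how few nonnegative entries a vector can have if it lies in a prescribed sum of nontrivial eigenspaces. For the first eigenspace of the Johnson scheme this is a question about $n$ real numbers with sum zero \cite{BM}. Manickam, Mikl\'os, and Singhi \cite{MM,MS} conjectured that for $n \geq 4k$ at least $\binom{n-1}{k-1}$ of the $k$-element subsets have nonnegative sum. Following work of Alon, Huang, and Sudakov \cite{AHS}, Pokrovskiy \cite{Pok}, and others, three proofs of this conjecture have appeared very recently \cite{FC,MMSproof,WL}.

For the Grassmann scheme one puts weights on the $1$-dimensional subspaces of $\bbF_q^n$ and counts the $k$-dimensional subspaces of nonnegative total weight. Manickam and Singhi \cite{MS} conjectured the lower bound $\gauss{n-1}{k-1}$ for $n \geq 4k$ and proved it when $k$ divides $n$. Their conjecture was settled by Huang and Sudakov \cite{HS} and by Chowdhury, Sarkis, and Shahriari \cite{CSS}, who reached $n \geq 3k$. Ihringer \cite{Ihr} reached $n \geq 2k$ for $q$ large in terms of $k$, and proposed the following.

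\begin{conjecture}[{\cite[Section 8]{Ihr}}]\label{conj}
If $n \geq 2k$ and the weights of the $1$-dimensional subspaces of $\bbF_q^n$ sum to zero, then at least $\gauss{n-1}{k-1}$ subspaces of dimension $k$ have nonnegative weight.
\end{conjecture}

A recurring theme of these papers is the resemblance to the Erd\H{o}s-Ko-Rado theorem. For vector spaces that theorem is known in a much more general form. Call the set of all $k$-dimensional subspaces on a fixed $t$-dimensional subspace a \textit{star}, and the set of all $k$-dimensional subspaces in a fixed subspace of codimension $t$ a \textit{dual star}. Frankl and Wilson \cite{FW} showed that for $n \geq 2k$ a family of $k$-dimensional subspaces which pairwise meet in dimension at least $t$ has at most $\gauss{n-t}{k-t}$ members. The extremal families are the stars and, if $n=2k$, the dual stars \cite{FW,Tan}.

The matching question for distribution invariants concerns the sum of the first $t$ nontrivial eigenspaces. Let $f$ be a real function on the $t$-dimensional subspaces with $\sum_T f(T) \geq 0$. The \textit{weight} of a $k$-dimensional subspace $S$ is
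\begin{align}
  b_S = \sum_{T \subseteq S,\ \dim T = t} f(T). \label{eq_b}
\end{align}
How few of these weights can be nonnegative? The best result we know of for $t \geq 2$ is the following.

\begin{theorem}[Huang and Sudakov \cite{HS}]\label{thm_HS}
There is a constant $C$ such that for $t<k$ and $n > Ct(k-t)$ at least $\gauss{n-t}{k-t}$ subspaces of dimension $k$ have nonnegative weight.
\end{theorem}

We show that the true range is that of the Frankl-Wilson theorem, whatever $t$ and $q$ are.

\begin{theorem}\label{thm_main}
There are absolute constants $c>0$ and $C$ with the following property. Let $1 \leq t \leq k$, $n \geq 2k$, and $q^n \geq C$. Let $f$ be a weighting of the $t$-dimensional subspaces of $\bbF_q^n$ with nonnegative sum, and let $\scrN$ be the set of $k$-dimensional subspaces with nonnegative weight. If
\begin{align*}
  |\scrN| \leq (1+c) \gauss{n-t}{k-t},
\end{align*}
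then $\scrN$ contains a star, or $n=2k$ and $\scrN$ contains a dual star. In particular, we always have $|\scrN| \geq \gauss{n-t}{k-t}$.
\end{theorem}

The condition $q^n \geq C$ excludes only finitely many quadruples $(q,n,k,t)$. We have not computed $C$, and we do not settle the excluded cases. For $t=1$ the theorem gives Conjecture \ref{conj} up to these cases. Duality extends it to all $n$.

\begin{corollary}\label{cor_all}
Let $m = \min\{k,n-k\}$, $1 \leq t \leq m$, and $q^n \geq C$. The minimum of $|\scrN|$ over all weightings of the $t$-dimensional subspaces with nonnegative sum is $\gauss{n-t}{m-t}$. It is attained exactly when $n \geq 2k$ and $\scrN$ is a star, or $n \leq 2k$ and $\scrN$ is a dual star.
\end{corollary}

A \textit{fractional $q$-Steiner system} is a nonnegative function $u$ on the $k$-dimensional subspaces such that $\sum_{S \supseteq T} u_S = 1$ for each $t$-dimensional subspace $T$.

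\begin{corollary}\label{cor_frac}
Let $q,n,k,t$ be as in Theorem \ref{thm_main}, and let $\scrX$ be a set of at most $(1+c)\gauss{n-t}{k-t}$ subspaces of dimension $k$. There is a fractional $q$-Steiner system which vanishes on $\scrX$ if and only if $\scrX$ contains no star and, in case $n=2k$, no dual star.
\end{corollary}

The overall plan of the proof is that of \cite{CSS,HS,Ihr}. One first finds a star which is mostly nonnegative, and then shows that a single negative member of it forces many nonnegative subspaces elsewhere. In \cite{CSS,Ihr} these steps use that $b$ is an eigenvector and that large partial spreads exist. For $t \geq 2$ the first fact fails, and the second would call for $q$-Steiner systems, which are not available. We use the identities of Section \ref{sec_int} and the rank metric codes of Section \ref{sec_code} instead.

The whole theorem reduces to the case $n=2k$, at the price of increasing $t$. There we find the star in two ways. If $q^t$ is large, then we study the neighbors of one well-chosen subspace (Section \ref{sec_qt}). This argument is elementary and uniform in all parameters. If $q$ and $t$ are fixed and $k$ is large, then we use an inequality of Ellis, Kindler, and Lifshitz \cite{EKL} (Section \ref{sec_k}). That inequality is the only substantial result which we quote.

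\section{Gaussian Coefficients and Functions of Low Degree}

Let $V=\bbF_q^n$. We call the $k$-dimensional subspaces of $V$ \textit{blocks}. We write $[m]=\gauss{m}{1}$, and $x^+$ and $x^-$ for the positive and negative part of a real number $x$. From
\begin{align}
  \gauss{m}{a} = q^{a(m-a)} \prod_{i=1}^{a} \frac{1-q^{-(m-a+i)}}{1-q^{-i}} \label{eq_gauss}
\end{align}
and $\prod_{i \geq 1}(1-q^{-i}) > 1/4$ we get $q^{a(m-a)} \leq \gauss{m}{a} \leq 4q^{a(m-a)}$. The same product shows that more than a quarter of the linear maps $\bbF_q^a \to \bbF_q^{a'}$ are injective if $a \leq a'$.

\begin{lemma}\label{lem_random}
Let $a+a' \leq m$. Let $Y$ be a fixed $a'$-dimensional subspace and $X$ a uniformly random $a$-dimensional subspace of $\bbF_q^m$. Then $\Pr(X \cap Y = 0) > 1/4$, and for $e \geq 1$
\begin{align*}
  \Pr(\dim(X \cap Y) \geq e) \leq 4q^{-e(m-a-a'+e)}.
\end{align*}
\end{lemma}
\begin{proof}
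The first probability is $\prod_{i=0}^{a-1} (q^m-q^{a'+i})/(q^m-q^i) > 1/4$. For the second, $Y$ has at most $4q^{e(a'-e)}$ subspaces of dimension $e$, and each lies in $X$ with probability at most $q^{-e(m-a)}$.
\end{proof}

\begin{definition}
A real function $b=(b_S)$ on the blocks has degree at most $t$ if it is of the form \eqref{eq_b}, that is, a linear combination of indicator functions of stars. We put $\scrN(b)=\{S : b_S \geq 0\}$.
\end{definition}

Since $\sum_S b_S = \gauss{n-t}{k-t}\sum_T f(T)$, the hypothesis on $f$ says that $\sum_S b_S \geq 0$. If $\dim J \leq t$, then the indicator function of $\{S : J \subseteq S\}$ has degree at most $t$, as one sees by summing over all $T \supseteq J$. This includes the constants. The following is standard.

\begin{lemma}\label{lem_dual}
Let $t \leq \min\{k,n-k\}$. The indicator function of a dual star has degree at most $t$.
\end{lemma}
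\begin{proof}
Let $H$ have codimension $t$, and put $i(S) = k-\dim(S \cap H) \in \{0,\dots,t\}$. For $0 \leq j \leq t$, the number of $j$-dimensional subspaces of $S$ which meet $H$ trivially has degree at most $t$. It depends only on $i(S)$, vanishes for $i(S)<j$, and is positive for $i(S)=j$. So these $t+1$ functions span all functions of $i(S)$.
\end{proof}

Hence, for $t \leq \min\{k,n-k\}$, the map $S \mapsto S^\perp$ exchanges stars and dual stars and preserves the property of having degree at most $t$.

\section{An Interpolation Technique}\label{sec_int}

In Sections \ref{sec_int} to \ref{sec_k} we assume $n=2k$ and $1 \leq t<k$. We put
\begin{align*}
  d = k-t, \qquad D = \gauss{2k-t}{d}, \qquad \theta = \frac{[d]}{[k]}, \qquad \|b\| = \frac{1}{D}\sum_S |b_S|.
\end{align*}
Stars and dual stars both have $D$ members. Moreover, $q^{kd} \leq D \leq 4q^{kd}$ and $\theta \leq q^{-t}$. Implied constants are absolute unless we say otherwise.

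For a block $A$, let $\Omega_i(A)$ be the set of blocks which meet $A$ in dimension $i$. The members of $\Omega_{k-1}(A)$ are the \textit{neighbors} of $A$. A neighbor $A'$ determines the hyperplane $R = A \cap A'$ of $A$ and the $(k+1)$-dimensional subspace $U=A+A'$ on $A$. Each of the $[k]^2$ pairs $(R,U)$ arises from exactly $q$ neighbors.

Let $T$ be a $t$-dimensional subspace with $\dim(T \cap A)=j$, and let $p_{ji}$ be the proportion of the blocks on $T$ which lie in $\Omega_i(A)$. For a block $S$ on $T$, the subspaces $S/T$ and $(A+T)/T$ of $V/T$ have dimensions $d$ and $k-j$, and they meet in dimension $\dim(S \cap A)-j$. So $p_{ji}=0$ for $i<j$, and Lemma \ref{lem_random} gives
\begin{align}
  p_{jj} > \frac14, \qquad \sum_{i \geq l} p_{ji} \leq 4q^{-l(l-j)} \quad \text{for } l>j. \label{eq_p}
\end{align}
Given $b$ and $A$, we write $\sigma_i = \sum_{S \in \Omega_i(A)} b_S$. Triangular systems like the one below also occur in \cite{HS}. What matters here is that the bound on the solution does not depend on $t$.

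\begin{lemma}\label{lem_int}
Let $\phi_0,\dots,\phi_k$ be real numbers. Put $\bar\phi_j = \sum_i p_{ji}\phi_i$ and $\mu=\max_{j<t}|\bar\phi_j|$. There are numbers $\kappa_0,\dots,\kappa_{t-1}$ with $|\kappa_i| \leq 212\mu$ such that for every block $A$ and every $b$ of degree at most $t$
\begin{align*}
  \sum_{i=0}^k \phi_i\sigma_i = \bar\phi_t D b_A + \sum_{i<t}\kappa_i\sigma_i.
\end{align*}
\end{lemma}
\begin{proof}
It suffices to treat the indicator function of the star of $T$. If $\dim(T \cap A)=j$, then $\sigma_i = Dp_{ji}$. For $j=t$ the identity holds for any $\kappa_i$. For $j<t$ it reads $\bar\phi_j = \sum_{i=j}^{t-1}p_{ji}\kappa_i$. This triangular system has a unique solution, and
\begin{align*}
  p_{jj}|\kappa_j| \leq \mu + (1-p_{jj})\max_{j<i<t}|\kappa_i|,
\end{align*}
where an empty maximum is $0$. For $j \geq 3$ we have $p_{jj} \geq 3/4$ by \eqref{eq_p}, so downward induction gives $|\kappa_j| \leq 2\mu$. For $j=2,1,0$ we use $p_{jj}>1/4$ and get the bounds $12\mu$, $52\mu$, and $212\mu$.
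\end{proof}

\begin{lemma}\label{lem_ids}
There are numbers $\omega_i = 1+O(q^{-t})$, $0 \leq i<t$, such that for every block $A$ and every $b$ of degree at most $t$
\begin{align}
  \sum_S b_S &= Db_A + \sum_{i<t}\omega_i\sigma_i, \label{eq_steiner}\\
  \frac1D \sum_{i \geq t}\sigma_i &= b_A + O(q^{-t})\|b\|, \label{eq_near}\\
  \frac1D \sum_{i > t}\sigma_i &= O(q^{-t})\|b\|, \label{eq_nearer}\\
  \frac{\sigma_{k-1}}{q[k]^2} &= \theta \left( b_A + O(q^{-t})\|b\| \right). \label{eq_nbr}
\end{align}
In particular, $|b_A| = O(\|b\|)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem_int} to the indicator of $i \geq t$. Here $\bar\phi_t=1$ and $\mu \leq 4q^{-t}$ by \eqref{eq_p}. This gives \eqref{eq_near}, hence $|b_A|=O(\|b\|)$, and it gives \eqref{eq_steiner} with $\omega_i=1+\kappa_i$. For the indicator of $i>t$ we have $\bar\phi_j \leq 4q^{-t}$ for all $j \leq t$, which gives \eqref{eq_nearer}.

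Finally, let $\phi_{k-1}=1/(q[k]^2)$ and $\phi_i=0$ otherwise. Then $D\bar\phi_j$ is the proportion of the neighbors of $A$ which contain a given $T$ with $\dim(T \cap A)=j$. It is $\theta$ for $j=t$ and $0$ for $j<t-1$. For $j=t-1$ it is $[d+1]/(q[k]^2) \leq 2\theta/[k] \leq 2\theta q^{-t}$. This gives \eqref{eq_nbr}.
\end{proof}

If a $q$-Steiner system contains $A$, then $\omega_i/D$ is the proportion of $\Omega_i(A)$ which belongs to it. Numbers of this kind also underlie the matrix of Frankl and Wilson \cite{FW}; see \cite{GG} for the case of sets. We need them to be positive also when $q^t$ is small.

\begin{lemma}\label{lem_pos}
Fix $q$ and $t$. For all large $k$ the numbers $\omega_0,\dots,\omega_{t-1}$ are positive. Unless $q=t=2$, they are bounded away from $0$ as $k \to \infty$.
\end{lemma}
\begin{proof}
Fix a subspace $I \subseteq A$ of dimension $i<t$, and put $M=t-i$. The function
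\begin{align*}
  F(S) = \sum_{m=0}^{M-1} (-1)^m q^{\binom m2}\, |\{J : I \subseteq J \subseteq S \cap A,\ \dim J = i+m\}|
\end{align*}
has degree at most $t$. We have $\sum_{m=0}^e(-1)^mq^{\binom m2}\gauss em=0$ for $e \geq 1$. So on the blocks with $\dim(S \cap A)<t$, the function $F$ is the indicator of $S \cap A=I$. Let $v$ be the number of blocks on $I$, and let $v' \leq v$ be the number of blocks with $S \cap A=I$. By \eqref{eq_steiner},
\begin{align}
  \frac{\omega_i v'}{v} = \sum_{m=0}^{M-1}(-1)^m q^{\binom m2}\frac{\gauss{k-i}{m}^2}{\gauss{2k-i}{m}} - \frac{D\,F(A)}{v}. \label{eq_omega}
\end{align}
With constants depending on $q$ and $t$, we have $F(A)=O(q^{(M-1)k})$ and $D/v=O(q^{-Mk})$. By \eqref{eq_gauss}, the right-hand side of \eqref{eq_omega} therefore tends to
\begin{align*}
  \sum_{m=0}^{M-1}(-1)^m\alpha_m, \qquad \text{where } \alpha_m = \frac{q^{-mi}}{\prod_{l=1}^m(q^l-1)}.
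\end{align*}
We have $\alpha_0 \geq \alpha_1>\alpha_2>\cdots$, with $\alpha_0=\alpha_1$ only if $q=2$ and $i=0$. So the limit is positive unless $q=2$, $i=0$, and $t=2$. In that case the right-hand side of \eqref{eq_omega} equals $1-[k]^2/[2k]+D([k]-1)/v$, which is still positive.
\end{proof}

\section{An Averaging Bound from Rank Metric Codes}\label{sec_code}

Fix a nontrivial additive character $\psi$ of $\bbF_q$. For matrices $X$ and $Y$ of the same shape put $\chi_Y(X)=\psi(\sum_{i,j}X_{ij}Y_{ij})$. A function on matrices has \textit{degree at most $t$} if it is a linear combination of characters $\chi_Y$ with $Y$ of rank at most $t$. For matrices with at least $t$ columns, this says that it is a linear combination of functions which depend only on the restriction of the linear map $X$ to some $t$-dimensional subspace. We write $\bbE$ for averages.

For a block $W$ we call $\scrM_W=\Omega_0(W)$ a \textit{chart}. Once an origin $A \in \scrM_W$ is chosen, the $q^{k^2}$ members of the chart are the graphs $\{v+Xv : v \in A\}$ of the linear maps $X: A \to W$. A condition $T \subseteq S$ either fails on the whole chart or prescribes $X$ on a $t$-dimensional subspace. So a function of degree at most $t$ on the blocks has degree at most $t$ on every chart.

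\begin{lemma}\label{lem_sup}
Let $t \leq a \leq a'$, and let $g$ have degree at most $t$ on the $a' \times a$ matrices. Then $|g(0)| \leq 5q^{ta'}\,\bbE|g|$. In particular, if $b$ has degree at most $t$ and $A \in \scrM_W$, then
\begin{align}
  D|b_A| \leq 20\sum_{S \in \scrM_W}|b_S|. \label{eq_chart}
\end{align}
\end{lemma}
\begin{proof}
We use the code of Delsarte \cite{Del} and Gabidulin \cite{Gab}. Identify $\bbF_q^{a'}$ with the field $\bbF_{q^{a'}}$, and $\bbF_q^a$ with a subspace of it. Let $\scrG$ be the space of the $q^{ta'}$ maps $x \mapsto \sum_{i<t}c_ix^{q^i}$ with $c_i \in \bbF_{q^{a'}}$. A nonzero polynomial of this form has fewer than $q^t$ roots. So every linear map defined on a $t$-dimensional subspace extends to exactly one member of $\scrG$. Hence, for every $X_0$,
\begin{align}
  \sum_{X \in X_0+\scrG} g(X) = q^{ta'}\,\bbE g. \label{eq_code}
\end{align}
The same is true of $\scrG'=P\scrG Q$, where $P$ and $Q$ are independent uniformly random invertible matrices. The probability $\nu(X)=\Pr(X \in \scrG')$ depends only on the rank of $X$, and $\nu(0)=1$.

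Let $X \neq 0$ have a kernel $K$ of dimension $i$. If $i \geq t$, then $\nu(X)=0$. Otherwise exactly $q^{(t-i)a'}$ members of $\scrG'$ vanish on $K$, while at least $q^{(a-i)a'}/4$ maps have kernel $K$. Thus
\begin{align}
  \nu(X) \leq 4q^{(t-a)a'} \quad \text{for } X \neq 0. \label{eq_nu}
\end{align}
Averaging \eqref{eq_code} gives $g(0)=q^{ta'}\bbE g-\sum_{X \neq 0}\nu(X)g(X)$, and the first claim follows. For the second take $a=a'=k$ and use $D \leq 4q^{kd}$.
\end{proof}

The exception $q=t=2$ in Lemma \ref{lem_pos} is real, so in this case we need the same bound on half of a chart.

\begin{lemma}\label{lem_binary}
Let $q=2$ and $k \geq 5$. Let $g$ have degree at most $2$ on the $k \times k$ matrices, and let $\scrE=\{X : X_{11}=0\}$. Then $|g(0)| = O(4^k)\,\bbE_{\scrE}|g|$.
\end{lemma}
\begin{proof}
Let $r(Y)$ be the rank of $Y$ with its first row deleted, and $r'(Y)$ the rank of $Y$ with its first column deleted. Split the Fourier expansion of $g$ as $g_1+g_2+g_3$. Here $g_1$ takes the terms with $r \leq 1$, $g_2$ those with $r=2$ and $r' \leq 1$, and $g_3$ those with $r=r'=2$.

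Let $L$ be the operator which averages over translation by $uv^{\mathsf T}$, where $u$ and $v$ are uniformly random vectors subject to $u_1=0$. Define $L'$ in the same way with $v_1=0$ instead. Both average over translations by members of $\scrE$, so neither increases the norm $\bbE_\scrE|\cdot|$. Also $L\chi_Y=2^{-r(Y)}\chi_Y$ and $L'\chi_Y=2^{-r'(Y)}\chi_Y$. With $p(z)=\frac{16}{3}(z-1)(z-\frac12)$ we get $g_1=g-p(L)g$ and $g_3=p(L')p(L)g$. Hence $\bbE_\scrE|g_i|=O(\bbE_\scrE|g|)$, and it suffices to prove the bound for each $g_i$.

The matrices with zero first row make up a proportion $2^{1-k}$ of $\scrE$, and on them $g_1$ has degree at most $1$. Lemma \ref{lem_sup}, applied after transposing, gives $|g_1(0)| \leq 5 \cdot 2^{k} \cdot 2^{k-1}\,\bbE_\scrE|g_1|$. The first column gives the same bound for $g_2$.

Now let $\chi_Y$ occur in $g_3$, and let $Y'$ be $Y$ with the entry $Y_{11}$ changed. Since $Y$ has rank $2=r(Y)$, its rows other than the first span its row space. Since $r'(Y)=2$, the first unit vector is not in that space. So $Y'$ has rank $3$.

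Take $\scrG'$ and $\nu$ from the proof of Lemma \ref{lem_sup}, with $t=2$ and $a=a'=k$. The sum $\sum_X\nu(X)\chi_Z(X)=4^k\Pr(Z \in \scrG'^\perp)$ depends only on the rank of $Z$. It vanishes for ranks $1$ and $2$ by \eqref{eq_code}. Call its value for rank $3$ $\lambda$. The matrices whose rows lie in a given $3$-dimensional space can be viewed as $k \times 3$ matrices. Two of them in $\scrG'^\perp$ cannot have the same first column, so at most $2^k-1$ of those of rank $3$ lie in $\scrG'^\perp$. Thus
\begin{align*}
  0 \leq \lambda \leq \frac{4^k}{(2^k-2)(2^k-4)} \leq \frac32.
\end{align*}
The function $(\chi_Y+\chi_{Y'})/2$ equals $\chi_Y$ on $\scrE$ and vanishes elsewhere. So $\sum_{X \in \scrE}\nu(X)\chi_Y(X)=\lambda/2$, and hence $\sum_{X \in \scrE}\nu(X)g_3(X)=\lambda g_3(0)/2$. Separating the term $X=0$ and using \eqref{eq_nu}, we get $|g_3(0)|/4 \leq 4 \cdot 4^k\,\bbE_\scrE|g_3|$.
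\end{proof}

The next lemma takes the place of the partial spread argument in \cite[Lemma 4.5]{CSS} and \cite[Section 5]{Ihr}.

\begin{lemma}\label{lem_neg}
Let $b$ have degree at most $t$ and nonnegative sum, and let $B$ be a block with $b_B<0$. Then at least $c_0D$ nonnegative blocks meet $B$ in dimension less than $t$, where
\begin{enumerate}[(a)]
\item $c_0=1/80$ if $q^t$ exceeds an absolute constant,
\item $c_0=c_0(q,t)>0$ if $k$ is large in terms of $q$ and $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form the sums $\sigma_i$ with respect to $B$, and put $\scrD=\bigcup_{i<t}\Omega_i(B)$. By \eqref{eq_steiner},
\begin{align}
  \sum_{i<t}\omega_i\sigma_i>0. \label{eq_positive}
\end{align}
Every $A \in \scrD$ lies in a chart contained in $\scrD$. Indeed, take a complement $B'$ of $A \cap B$ in $B$ and extend it to a complement $W$ of $A$ in $V$. A block in $\scrM_W$ meets $B'$ trivially, so it meets $B$ in dimension at most $\dim(A \cap B)<t$.

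Suppose that all $\omega_i$ are positive, and let $\Lambda$ be the ratio of the largest to the smallest. By \eqref{eq_positive}, $\sum_\scrD b_S^-<\Lambda\sum_\scrD b_S^+$. Let $A$ have the largest weight in $\scrD$. Then $b_A>0$, and \eqref{eq_chart} gives
\begin{align*}
  Db_A \leq 20\sum_{S \in \scrD}|b_S| \leq 20(1+\Lambda)\,|\scrN(b) \cap \scrD|\,b_A.
\end{align*}
In case (a) we have $\Lambda \leq 3$ by Lemma \ref{lem_ids}. In case (b) the ratio $\Lambda$ is bounded in terms of $q$ and $t$ by Lemmas \ref{lem_ids} and \ref{lem_pos}, unless $q=t=2$.

So let $q=t=2$. By \eqref{eq_positive} and Lemma \ref{lem_pos}, we have $\sigma_i>0$ for $i=0$ or for $i=1$. Let $A$ have the largest weight in $\Omega_i(B)$. Then $b_A>0$ and
\begin{align*}
  \sum_{S \in \Omega_i(B)}|b_S| \leq 2\,|\scrN(b) \cap \Omega_i(B)|\,b_A.
\end{align*}
It remains to show that $Db_A$ is at most a constant multiple of the left-hand side. For $i=0$ this is \eqref{eq_chart} with $W=B$. For $i=1$ let $A \cap B=\langle u \rangle$, and take $B'$ and $W$ as above. The graph of $X: A \to W$ lies in $\Omega_1(B)$ exactly if $Xu$ lies in the hyperplane $B'$ of $W$. In suitable bases this is the condition $X_{11}=0$, so Lemma \ref{lem_binary} gives what we need.
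\end{proof}

\section{Finding a Star When $q^t$ Is Large}\label{sec_qt}

\begin{lemma}\label{lem_geom}
Let $A$ and $S$ be blocks with $\dim(S \cap A) \leq t$. The proportion of the neighbors $A'$ of $A$ with $\dim(S \cap A') \geq t$ is at most $2\theta$. If $\dim(S \cap A)=t$, then each such neighbor satisfies $S \cap A \subseteq A \cap A'$ or $A+A' \subseteq A+S$.
\end{lemma}
\begin{proof}
Put $R=A \cap A'$ and $U=A+A'$. If $U \not\subseteq A+S$, then $S \cap U=S \cap A$, and hence $S \cap A'=S \cap R$. For $\dim(S \cap A)=t$ this proves the second claim, and each of the two alternatives holds for a proportion $\theta$ of all neighbors.

If $\dim(S \cap A)<t \leq \dim(S \cap A')$, then $\dim(S \cap A)=t-1$, $U \subseteq A+S$, and $S \cap A'=S \cap U \not\subseteq A$. So $A'=R+(S \cap U)$ is determined by $(R,U)$. The proportion of these neighbors is at most $[d+1]/(q[k]) \leq 2\theta$.
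\end{proof}

\begin{lemma}\label{lem_star1}
For every $\xi>0$ there is an $\eta>0$ with the following property. Let $q^{-t} \leq \eta$. Let $b$ have degree at most $t$, sum $0$, and maximum $1$, and suppose that $|\scrN(b)| \leq (1+\eta)D$. Then some star or dual star contains at least $(1-\xi)D$ nonnegative blocks.
\end{lemma}
\begin{proof}
We take $\eta$ small and put $\delta=\sqrt\eta$, $\scrN=\scrN(b)$, and $\scrF=\{S : b_S \geq 1-\delta\}$. We have $s := \sum_S b_S^+ \leq |\scrN| \leq (1+\eta)D$, so $\|b\|=2s/D \leq 4$.

\medskip\noindent\textbf{Part 1: Most pairs in $\scrF$ meet in dimension $t$.}
Applying \eqref{eq_near} to a block of weight $1$ gives $s \geq (1-O(\eta))D$. So $\sum_{S \in \scrN}(1-b_S)=O(\eta)D$, and therefore
\begin{align}
  |\scrN \setminus \scrF| = O(\delta)D, \qquad |\scrF|=(1+O(\delta))D. \label{eq_F}
\end{align}
For $A \in \scrF$, \eqref{eq_near} gives
\begin{align}
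  \sum_{\dim(S \cap A)<t}b_S^+ + \sum_{\dim(S \cap A) \geq t}b_S^- = s-\sum_{\dim(S \cap A) \geq t}b_S = O(\delta)D. \label{eq_split}
\end{align}
Let $A'$ be equal to $A$ or a neighbor of $A$. A block which meets $A'$ in dimension greater than $t$ meets $A$ in dimension at least $t$. So the sum of $b_S^-$ over these blocks is $O(\delta)D$ by \eqref{eq_split}. By \eqref{eq_nearer} for $A'$, the same holds for the sum of $b_S^+$. As all members of $\scrF$ have weight at least $1/2$, we get
\begin{align}
  |\{S \in \scrF : \dim(S \cap A')>t\}| = O(\delta)D. \label{eq_close}
\end{align}
The case $A'=A$ and \eqref{eq_split} together show that
\begin{align}
  |\scrF \setminus \Omega_t(A)| = O(\delta)D \quad \text{for all } A \in \scrF. \label{eq_exact}
\end{align}

\medskip\noindent\textbf{Part 2: Some member of $\scrF$ has many neighbors in $\scrF$.}
For a block $A'$, let $\pi(A')$ be the proportion of its neighbors which lie in $\scrF$. We claim that $\pi(A') \leq 4\theta$. Let $A \in \scrF$ be a neighbor of $A'$. By \eqref{eq_close} and \eqref{eq_exact}, at least half of all $S \in \scrF$ satisfy both $\dim(S \cap A') \leq t$ and $\dim(S \cap A)=t$. Counting these pairs $(A,S)$ by Lemma \ref{lem_geom} gives $\pi(A')/2 \leq 2\theta$, as claimed.

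By \eqref{eq_nbr}, the average weight of the neighbors of any $A \in \scrF$ is at least $(1-O(\delta))\theta$. Sum this over $A \in \scrF$. Since all weights are at most $1$, we get
\begin{align*}
  (1-O(\delta))\theta|\scrF| \leq \sum_{A' \in \scrN}\pi(A') \leq \sum_{A' \in \scrF}\pi(A')+4\theta|\scrN \setminus \scrF|.
\end{align*}
By \eqref{eq_F}, there is an $A \in \scrF$ with $\pi(A) \geq (1-O(\delta))\theta$. We fix this block for Part 3.

\medskip\noindent\textbf{Part 3: A star or dual star contains $D/2$ members of $\scrF$.}
Let $S$ be a uniformly random member of $\scrF'=\scrF \cap \Omega_t(A)$. Put $T=S \cap A$ and $H=S+A$. For a hyperplane $R$ of $A$ and a $(k+1)$-dimensional subspace $U$ on $A$, put
\begin{align*}
  x(R)=\Pr(T \subseteq R), \qquad y(U)=\Pr(U \subseteq H).
\end{align*}
Both functions have average $\theta$. Let $\scrR=\{R : x(R) \geq 0.999\}$ and $\scrU=\{U : y(U) \geq 0.999\}$.

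Suppose that a neighbor $A' \in \scrF$ of $A$ has the pair $(R,U)$. By \eqref{eq_exact} for $A'$ and Lemma \ref{lem_geom}, $x(R)+y(U) \geq 1-O(\delta)$. So $R \in \scrR$, or $U \in \scrU$, or both $x(R)$ and $y(U)$ are at least $1/2000$. For a random neighbor of $A$ the subspaces $R$ and $U$ are independent and uniform, so the last event has probability $O(\theta^2)$ by Markov's inequality. Thus $\pi(A) \leq (|\scrR|+|\scrU|)/[k]+O(\eta\theta)$, and Part 2 gives
\begin{align}
  |\scrR|+|\scrU| \geq 0.999\,[d]. \label{eq_RU}
\end{align}

Call a value of $T$ \textit{good} if it lies in at least $0.99|\scrR|$ members of $\scrR$. Call a value of $H$ \textit{good} if it contains at least $0.99|\scrU|$ members of $\scrU$. By Markov's inequality, each of $T$ and $H$ is good with probability at least $0.9$. Two good values of $T$ lie in at least $0.98|\scrR|$ common hyperplanes of $A$, and if they span a space of dimension $t+r$, then they lie in exactly $[d-r]$. So if $0.98|\scrR|>[d-1]$, then there is only one good value, and its star contains at least $0.9|\scrF'| \geq D/2$ members of $\scrF$. In the same way $0.98|\scrU|>[d-1]$ yields a dual star.

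Suppose that neither inequality holds. Then \eqref{eq_RU} gives
\begin{align*}
  2[d-1] \geq 0.979\,[d]=0.979\,(q[d-1]+1),
\end{align*}
which forces $q=2$ and $d \geq 6$. Moreover, both $0.98|\scrR|$ and $0.98|\scrU|$ are at least $0.979[d]-[d-1]>[d-2]$. So two distinct good values of $T$ meet in a hyperplane of each, and the same holds for $H$. Each of $T$ and $H$ therefore has at most $1+2[t][d] \leq 2^{k+1}$ good values. Given $T$ and $H$, the space $S/T$ is one of the $2^{d^2}$ complements of $A/T$ in $H/T$. Hence
\begin{align*}
  2^{d^2+td-1} \leq D/2 \leq 0.8|\scrF'| \leq 2^{2k+2+d^2},
\end{align*}
that is, $(t-2)(d-2) \leq 7$. But $d \geq 6$, and $t \geq 4$ because $2^{-t} \leq \eta$. This is a contradiction.

\medskip\noindent\textbf{Part 4: It contains all of $\scrF$.}
After applying $S \mapsto S^\perp$ if necessary, we may assume that the star of some $T_0$ contains at least $D/2$ members of $\scrF$. Let $A$ now be any block not on $T_0$. By \eqref{eq_p}, at most $4\eta D$ blocks on $T_0$ meet $A$ in dimension at least $t$. So $|\scrF \setminus \Omega_t(A)| \geq D/4$, and $A \notin \scrF$ by \eqref{eq_exact}. Thus $\scrF$ lies in the star, and \eqref{eq_F} completes the proof.
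\end{proof}

\section{Finding a Star When $k$ Is Large}\label{sec_k}

In this section $q$ and $t$ are fixed, and implied constants may depend on them. A \textit{restriction of order $a+a'$} is a set of linear maps $A \to W$ of the form
\begin{align*}
  \{X_0+X : \ker X \supseteq A_1,\ \operatorname{im} X \subseteq W_1\},
\end{align*}
where $A_1 \subseteq A$ has dimension $a$ and $W_1 \subseteq W$ has codimension $a'$. For a function $g$ on these linear maps, let $g^{\leq t}$ be its orthogonal projection onto the functions of degree at most $t$, and let $\|g\|_p=(\bbE|g|^p)^{1/p}$. The following inequality grew out of the work of Khot, Minzer, and Safra \cite{KMS}.

\begin{theorem}[Ellis, Kindler, and Lifshitz {\cite[Theorem 1.5]{EKL}}]\label{thm_EKL}
There is an absolute constant $C_1$ with the following property. If the average of $|g|^2$ on every restriction of order at most $t$ is at most $\beta$, then
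\begin{align*}
  \|g^{\leq t}\|_4^4 \leq q^{C_1t^2}\beta\,\|g^{\leq t}\|_2^2.
\end{align*}
\end{theorem}

An \textit{interval} is a set of blocks $\Sigma=\{S : P \subseteq S \subseteq H\}$, where $P \subseteq H$, $\dim P=a$, $\operatorname{codim}H=a'$, and $a+a'=t$. Stars and dual stars are the intervals with $aa'=0$. By \eqref{eq_gauss},
\begin{align}
  |\Sigma|=\gauss{2k-t}{k-a}=(q^{aa'}+o(1))D \quad \text{as } k \to \infty. \label{eq_size}
\end{align}
The restrictions of order $t$ in a chart $\scrM_W$ are exactly the nonempty intersections of intervals with $\scrM_W$. Indeed, take the origin in the set in question and put $A_1=P$ and $W_1=H \cap W$. Such an intersection has $q^{(k-a)(k-a')} \geq |\Sigma|/4$ members.

\begin{lemma}\label{lem_const}
If $b$ has degree at most $t$, then its variance on any interval $\Sigma$ is at most $O(q^{-k})\,D^{-1}\sum_Sb_S^2$.
\end{lemma}
\begin{proof}
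Consider first a chart $\scrM_W$ which meets $\Sigma$. In suitable coordinates, $\Sigma \cap \scrM_W$ consists of the matrices whose first $a$ columns and first $a'$ rows vanish. The restriction of $\chi_Y$ to this set is the character $\chi_Z$, where $Z$ is $Y$ with these columns and rows deleted.

A given $Z \neq 0$ comes from only $O(q^{(t-1)k})$ matrices $Y$ of rank at most $t$. To see this, restore the $t$ columns and rows one at a time. At most $t-1$ of these steps increase the rank, and each of those can be done in at most $q^k$ ways. Every other step can be done in at most $q^t$ ways. By Parseval's identity and the Cauchy-Schwarz inequality, the variance of $b$ on $\Sigma \cap \scrM_W$ is thus at most $O(q^{(t-1)k})\,q^{-k^2}\sum_Sb_S^2$. So for every $W$
\begin{align}
  \sum_{S,S' \in \Sigma \cap \scrM_W}(b_S-b_{S'})^2 \leq O(q^{-k})\,|\Sigma|^2D^{-1}\sum_Sb_S^2. \label{eq_pairs}
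\end{align}

Any two blocks $S$ and $S'$ lie in $\scrM_W$ for at least $1/16$ of all $W$. Indeed, more than a quarter of all $W$ meet $S$ trivially. Put $I=S \cap S'$. For a random such $W$, the image of $W \cap (S+S')$ in $(S+S')/I$ is the graph of a uniformly random linear map $S'/I \to S/I$, and $W \cap S'=0$ exactly if this map is injective. Averaging \eqref{eq_pairs} over $W$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem_star2}
Let $\xi>0$, and let $k$ be large in terms of $q$, $t$, and $\xi$. Let $b$ have degree at most $t$, sum $0$, and maximum $1$, and suppose that $|\scrN(b)| \leq 3D/2$. Then some star or dual star contains at least $(1-\xi)D$ nonnegative blocks.
\end{lemma}
\begin{proof}
Below, $c_1,c_2,\dots$ are positive constants depending only on $q$ and $t$. We have $\|b\| \leq 3$, so all weights are $O(1)$ by Lemma \ref{lem_ids}, and $\sum_Sb_S^2=O(D)$. The same lemma, applied to a block of weight $1$, gives $\sum_Sb_S^+=D\|b\|/2 \geq 3c_1D$ for some $c_1$. Let $\scrP=\{S : b_S \geq c_1\}$. Since $\sum_Sb_S^+ \leq |\scrP|+c_1|\scrN(b)|$, we have $|\scrP| \geq c_1D$.

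Each block lies in more than a quarter of all charts, so some chart contains at least $c_1D/4$ members of $\scrP$. On this chart let $g$ be the indicator function of $\scrP$, and put $h=g^{\leq t}$. There we have $\bbE g \geq c_1Dq^{-k^2}/4$, and so $\|b\|_2^2=O(\bbE g)$. As $b$ has degree at most $t$,
\begin{align*}
  c_1\bbE g \leq \bbE(gb)=\bbE(hb) \leq \|h\|_2\|b\|_2.
\end{align*}
Hence $\|h\|_2^2 \geq c_2\,\bbE g$. Let $\beta$ be the largest density of $\scrP$ in a restriction of order at most $t$. H\"older's inequality and Theorem \ref{thm_EKL} give, in the usual way,
\begin{align*}
  \|h\|_2^8=\bbE(hg)^4 \leq \|h\|_4^4(\bbE g)^3 \leq q^{C_1t^2}\beta\,\|h\|_2^2(\bbE g)^3.
\end{align*}
So $\beta \geq c_3$. A restriction of smaller order is a disjoint union of restrictions of order $t$. Thus $\scrP$ has density at least $c_3/4$ in some interval $\Sigma$.

By Lemma \ref{lem_const}, the variance of $b$ on $\Sigma$ is $O(q^{-k})$. By Chebyshev's inequality, all but a proportion $O(q^{-k})$ of the weights in $\Sigma$ are within $c_1/3$ of their mean. For large $k$ one of these weights is at least $c_1$, so they are all positive. Therefore $|\scrN(b) \cap \Sigma| \geq (q^{aa'}-o(1))D$ by \eqref{eq_size}. As $|\scrN(b)| \leq 3D/2$, we must have $aa'=0$.
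\end{proof}

\section{Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The set $\scrN$ is nonempty, which settles $t=k$. So let $t<k$.

\medskip\noindent\textbf{Case $n=2k$.}
Let $\eta$ be given by Lemma \ref{lem_star1} for $\xi=1/240$, and decrease it so that Lemma \ref{lem_neg} (a) applies whenever $q^{-t} \leq \eta$. For these pairs $(q,t)$ put $c_0=1/80$. Only finitely many pairs $(q,t)$ remain, and for them we take $c_0=c_0(q,t)$ from Lemma \ref{lem_neg} (b). Choose $c>0$ no larger than $\eta$, $1/2$, and all the numbers $c_0/3$. Choose $C$ so large that, for each of the remaining pairs, $q^{2k} \geq C$ makes $k$ large enough for Lemma \ref{lem_neg} (b) and for Lemma \ref{lem_star2} with $\xi=c_0/3$.

Suppose that $|\scrN| \leq (1+c)D$. If $b$ is constant, then $\scrN$ contains every block. Otherwise we subtract the mean of $b$, which can only shrink $\scrN$, and we rescale so that the maximum is $1$. By Lemma \ref{lem_star1} or Lemma \ref{lem_star2}, some star or dual star contains at least $(1-c_0/3)D$ nonnegative blocks. By applying $S \mapsto S^\perp$ we may assume that it is a star.

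Suppose that this star contains a negative block $B$. Lemma \ref{lem_neg} gives $c_0D$ nonnegative blocks which meet $B$ in dimension less than $t$, and none of them lies in the star. Then $|\scrN| \geq (1+2c_0/3)D>(1+c)D$, a contradiction. So the whole star lies in $\scrN$.

\medskip\noindent\textbf{Case $n>2k$.}
Let $P$ be a vector space of dimension $r=n-2k$. Put $V'=V \oplus P$, $k'=k+r$, and $t'=t+r$. Then $\dim V'=2k'>n$ and
\begin{align*}
  \gauss{2k'-t'}{k'-t'}=\gauss{n-t}{k-t}.
\end{align*}
Choose $\varepsilon>0$ such that $b_S+\varepsilon<0$ for all $S \notin \scrN$. Define $b'$ on the $k'$-dimensional subspaces of $V'$ by $b'_{S \oplus P}=b_S+\varepsilon$ for each block $S$ of $V$, and let $b'$ be $0$ on the subspaces which do not contain $P$. It is a linear combination of the indicator functions of the stars of the subspaces $T \oplus P$, so it has degree at most $t'$. Its sum is positive. After subtracting a sufficiently small positive constant, the sum is still positive and the nonnegative set is exactly $\scrN'=\{S \oplus P : S \in \scrN\}$.

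By the first case, $\scrN'$ contains a star or a dual star. All members of $\scrN'$ contain $P \neq 0$, whereas the members of a dual star have trivial common intersection because $t'<k'$. So $\scrN'$ contains the star of some $T'$, and $T'$ contains $P$. Then $\scrN$ contains the star of $T' \cap V$.
\end{proof}

\section{Duality}

Both corollaries follow by duality, the first in the projective sense and the second in the sense of linear programming.

\begin{proof}[Proof of Corollary \ref{cor_all}]
The indicator function of a star or dual star, minus its mean, has degree at most $t$ by Lemma \ref{lem_dual}. It is nonnegative exactly on that star or dual star. For $n \geq 2k$ the claim now follows from Theorem \ref{thm_main}. For $n<2k$ the map $S \mapsto S^\perp$ turns $b$ into a function of degree at most $t$ on the $(n-k)$-dimensional subspaces, and $n>2(n-k)$.
\end{proof}

This also shows that the bound $\gauss{n-t}{k-t}$ fails whenever $t<k<n<2k$. If $t \leq n-k$, then a dual star has only $\gauss{n-t}{n-k-t}<\gauss{n-t}{k-t}$ members. If $t>n-k$, then the indicator function of a single block has degree at most $n-k<t$ by Lemma \ref{lem_dual}.

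\begin{proof}[Proof of Corollary \ref{cor_frac}]
A fractional $q$-Steiner system $u$ satisfies
\begin{align*}
  \sum_Su_Sb_S=\sum_Tf(T)=\gauss{n-t}{k-t}^{-1}\sum_Sb_S
\end{align*}
for every $b$ of the form \eqref{eq_b}. So $u$ has total weight $1$ on each star and, if $n=2k$, on each dual star. This proves necessity.

Conversely, suppose that no such $u$ vanishes on $\scrX$. By Farkas' lemma there is an $f$ with positive sum such that $b_S \leq 0$ for all $S \notin \scrX$. After subtracting a small positive constant from $f$ we have $\scrN(b) \subseteq \scrX$, and Theorem \ref{thm_main} applies.
\end{proof}

\section{Some Concluding Remarks}

In the finitely many cases which Theorem \ref{thm_main} leaves out, the bound still holds up to a factor $4$. For $n=2k$ some chart has nonnegative total weight. By \eqref{eq_code}, each of the $q^{kd}$ cosets of $\scrG$ in that chart then contains a nonnegative block. The reduction in the proof of Theorem \ref{thm_main} turns this into
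\begin{align*}
  |\scrN| \geq q^{(k-t)(n-k)} \geq \frac14\gauss{n-t}{k-t}
\end{align*}
for all $q$, all $t<k$, and all $n \geq 2k$.

The factor $1+c$ in Theorem \ref{thm_main} cannot be replaced by $2$. For $t<k$, let $T_1,T_2,T_3$ be $t$-dimensional subspaces on a common $(t-1)$-dimensional subspace which span a space of dimension $t+2$. Give them the weights $1$, $1$, and $-3/2$, give the other $t$-dimensional subspaces weight $0$, and subtract a small positive constant from all weights. Then $\scrN$ lies in the union of the stars of $T_1$ and $T_2$ and contains neither of them. Any other star, and for $n=2k$ any dual star, has fewer than half of its members on each $T_i$, so it is not contained in $\scrN$ either.

This leaves two natural conjectures.
\begin{enumerate}[(a)]
\item Corollary \ref{cor_all} holds without the condition $q^n \geq C$.
\item Theorem \ref{thm_main} holds for every $c<1$, with $C$ depending on $c$.
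\end{enumerate}
The first place to look for a counterexample to (a) is $q=t=2$ and $n=2k$, where the coefficient $\omega_0$ is only barely positive.

\end{document}
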